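\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inte}{int}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The optimal bound for the topology of balls]{The optimal bound for the topology of balls, and Gromov hyperbolicity of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best possible bound for the topology of metric balls in smooth surfaces with $K\ge -k^2$. If $\overline B(p,R)$ is compact and is not the whole surface, and $0<r<R$, then some ball $B(p,r')$ with $r<r'<R$ has fundamental group of rank less than $\pi/\big(2\arccos(\tanh kr/\tanh kR)\big)$. The largest integer below this number is attained for all $k$, $r$ and $R$. The bound comes from a sharp integral inequality for the Euler characteristic of balls. For complete surfaces with $-k^2\le K\le0$ we also bound the rank for every single ball, optimally up to an additive error of~$2$. Finally, we characterize the Gromov hyperbolicity of a Riemann surface from which a uniformly separated family of compact sets, each with a bounded number of components, has been deleted.
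\end{abstract}

\maketitle

\section{Introduction.}

We improve the two principal results of the paper \cite{GPRT} by Gonzalo, Portilla, Rodr\'{\i}guez and Tour\'{\i}s. The first, which takes most of our work, says how much topology a lower curvature bound allows inside a metric ball. The second is a criterion for the Gromov hyperbolicity of the Poincar\'e metric.

Let $S$ be a surface with $K\ge-k^2$. Write $n(r)$ for the least number of generators of $\pi_1(B(p,r))$ and $\ell(r)$ for the length of $\partial B(p,r)$. Suppose that $\overline B(p,R)$ is compact, that $B(p,R)\ne S$, and that the metric is real analytic or has $K\le0$. Then \cite[Theorem 2.3]{GPRT} gives, for each $0<r_0<R$, a radius $r'\in(r_0,R)$ with
\begin{equation}\label{old}
n(r')\le\frac{\sinh kR}{2\pi\sinh k(R-r_0)}\Big(2\pi-\frac{k\,\ell(R)}{\sinh kR}\Big).
\end{equation}
Equality holds only when both sides vanish, and we know of no later improvement. Theorem~\ref{t:balls} below replaces \eqref{old}, for every smooth metric, by
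\begin{equation}\label{new}
n(r')\le\frac{1}{4\arccos\big(\tanh kr_0/\tanh kR\big)}\Big(2\pi-\frac{k\,\ell(R)}{\sinh kR}\Big).
\end{equation}
The new coefficient is always strictly smaller, and as $r_0\to R$ it has order $(R-r_0)^{-1/2}$ instead of $(R-r_0)^{-1}$. No further improvement is possible: the integer part of the right-hand side is attained for all $k,r_0,R$ and all admissible values $\ell(R)>0$ (Theorem~\ref{t:sharp}).

The proof of \eqref{old} rests on a differential inequality for $\ell$ that goes back to Fiala \cite{F} and Hartman \cite{Ha} (see also \cite{SST}). A corner of $\partial B(p,r)$ with interior angle $\pi+2\beta$ contributes $-2\tan\beta$ to $\ell'(r)$, and that inequality keeps only $-2\beta$. But the corners that accompany new topology are born with $\beta=\pi/2$, where the loss is infinite. We charge each corner instead with the measure of the directions at $p$ that it will cut off before radius $R$ is reached. This charge is a convex function of $\beta$, and the convexity leads to the integral inequality of Theorem~\ref{t:int}.

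The closest sharp result that we know is He's inequality for the generators of a free Fuchsian group \cite{He}, a two-dimensional form of the $\log(2k-1)$ theorem of \cite{ACCS}; a curvature-free relative appears in \cite{BM}. He's inequality is proved with Patterson--Sullivan measures, and it only detects loops that are essential in the whole surface. We recover it in the limit $R\to\infty$ (Corollary~\ref{c:he}). Integrated, non-sharp bounds for the number of holes of planar parallel sets are given in \cite{Gu}.

Our examples show that the passage from $r_0$ to $r'$ is necessary in general. In Section~3 we prove that it is unnecessary on complete surfaces with $-k^2\le K\le0$, and in particular for Poincar\'e metrics: there every ball satisfies $n(r)<\pi\cosh kr$.

Sections 4 and 5 deal with hyperbolicity. Theorem 6.1 of \cite{GPRT} decides when $S\setminus\bigcup_nE_n$ is hyperbolic, for uniformly separated compact sets $E_n$ which are connected and simply connected. Theorem~\ref{t:main} allows each $E_n$ to have up to $M$ components. Exactly one new obstruction appears, namely the length of the curves needed to separate two components. This part builds on the results of \cite{GPRT} and \cite{PRT}, and is independent of Sections 2 and~3.

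\medskip
\noindent{\bf Notations and conventions.} Surfaces are connected, and have no border unless we say so. In Sections 2 and 3 they need not be orientable. Riemannian metrics are smooth and $k$ is a positive constant. We put $B_r=B(p,r)=\{d(p,\cdot)<r\}$ and $\overline B_r=\{d(p,\cdot)\le r\}$. A \emph{segment} is a shortest path. The length $\ell(r)$ is one-dimensional Hausdorff measure, and homology has coefficients in $\mathbb Z_2$. In the proofs we rescale so that $k=1$.

\section{The topology of balls.}

Let $\chi(r)\in\mathbb Z\cup\{-\infty\}$ be the Euler characteristic of $B_r$. A noncompact surface has free fundamental group, so $n(r)=\dim H_1(B_r)=1-\chi(r)$ unless $B_r$ is a closed surface. In that case $n(r)=2-\chi(r)$. For $0\le t<R$ define
\[
\varphi(t,R)=\arccos\frac{\tanh kt}{\tanh kR},\qquad
w_R(t)=-\frac{\partial\varphi}{\partial t}=\frac{k}{\cosh^2kt\,\sqrt{\tanh^2kR-\tanh^2kt}}\,.
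\]
Thus $\int_t^Rw_R=\varphi(t,R)$ and $\int_0^Rw_R=\pi/2$. In the plane of curvature $-k^2$, a chord of a circle of radius $R$ at distance $t$ from the center subtends the angle $2\varphi(t,R)$.

\begin{teo}\label{t:balls}
Assume that $\overline B_R$ is compact, that $B_R\neq S$, and that $K\ge-k^2$ in $B_R$. Let $0<r_0<R$. Then
\begin{equation}\label{bound}
n(r')\le\frac1{4\varphi(r_0,R)}\Big(2\pi-\frac{k\,\ell(R)}{\sinh kR}\Big)
\end{equation}
for a set of radii $r'\in(r_0,R)$ of positive measure. If $\overline B_R\ne S$, these radii satisfy
\[
n(r')\le f_k(r_0,R):=\Big\lceil\frac{\pi}{2\varphi(r_0,R)}\Big\rceil-1 .
\]
\end{teo}

We obtain this from the following inequality, which needs no topological hypothesis.

\begin{teo}\label{t:int}
If $\overline B_R$ is compact and $K\ge-k^2$ in $B_R$, then
\begin{equation}\label{int}
4\int_0^R\big(1-\chi(t)\big)\,w_R(t)\,dt+\frac{k\,\ell(R)}{\sinh kR}\le2\pi .
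\end{equation}
\end{teo}

Both results are optimal in the whole range of the parameters.

\begin{teo}\label{t:sharp}
Let $b_1,\dots,b_m\in(0,R)$ satisfy $\sum_i\varphi(b_i,R)<\pi/2$. There are a smooth metric with $K\ge-k^2$ on the sphere $S$, and a point $p$, such that $\overline B_R\ne S$, $K\equiv-k^2$ near $\overline B_R$, and
\[
n(t)=\#\{i:b_i<t\}\quad(0<t\le R),\qquad\frac{k\,\ell(R)}{\sinh kR}=2\pi-4\sum_i\varphi(b_i,R).
\]
In particular \eqref{int} is an equality for this surface. For all $0<r_0<R$, the number $f_k(r_0,R)$ is the value of $n(r')$ on the whole interval $(r_0,R)$ for one of these surfaces. The same is true of the integer part of the right-hand side of \eqref{bound}, whenever it is positive, for any prescribed $\ell(R)>0$.
\end{teo}

\begin{obs}
Put $\varphi=\varphi(r_0,R)$. Since $\cos\varphi>\tanh kr_0$, we have $\cosh kr_0<1/\sin\varphi$. Hence
\[
\frac{\sinh k(R-r_0)}{\sinh kR}=(1-\cos\varphi)\cosh kr_0<\tan\frac\varphi2<\frac{2\varphi}{\pi},
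\]
which says that the coefficient in \eqref{new} is strictly smaller than the one in \eqref{old}. For fixed $c=k(R-r_0)$ and $r_0\to\infty$, the two bounds without the length term are asymptotic to $\frac\pi4(1-e^{-2c})^{-1/2}e^{kr_0}$ and $(1-e^{-2c})^{-1}e^{kr_0}$, respectively.
\end{obs}

\begin{obs}
(1) For almost every $r$ the closed ball is a bordered surface with interior $B_r$ (see \cite{Ha} and \cite[Section 4.4]{SST}). So Theorem~\ref{t:balls} holds for closed balls too.

(2) If $K\ge0$ we may let $k\to0$ in \eqref{int}, using Fatou's lemma. The bounds then hold with $\varphi(t,R)=\arccos(t/R)$, and with $\ell(R)/R$ as the length term.
\end{obs}

The rest of the Section goes as follows. After a lemma of plane geometry, we describe the cut locus on a polyhedral surface and prove \eqref{int} there. We then pass to smooth metrics by approximation, and finally we construct the examples.

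\begin{lema}\label{l:convex}
Let $0<t<T$ and let $o,x\in\HH$ be at distance $t$. For $\beta\in[0,\pi/2]$, consider a ray from $x$ that makes the angle $\beta$ with the prolongation of $[o,x]$. Let $y$ be its point at distance $T$ from $o$, and put $\Psi_t(\beta)=\angle xoy$. Then $\Psi_t$ is increasing and convex, $\Psi_t(0)=0$, and $\Psi_t(\pi/2)=\varphi(t,T)$.
\end{lema}

\begin{proof}
The value at $\pi/2$ is the formula for a right triangle. Put $s=d(x,y)$ and $\gamma=\angle oyx\in[0,\pi/2)$. The relations
\[
\cosh T=\cosh t\cosh s+\sinh t\sinh s\cos\beta,\qquad\sinh T\sin\gamma=\sinh t\sin\beta
\]
show that $s$ and $\gamma$ increase with $\beta$. As $\beta$ varies, $y$ moves along the circle of radius $T$ with speed $\Psi_t'(\beta)\sinh T$. The component of its velocity orthogonal to the ray is $\sinh s$. Therefore
\[
\Psi_t'(\beta)=\frac{\sinh s}{\sinh T\cos\gamma},
\]
which is positive and increasing.
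\end{proof}

\begin{defi}
A \emph{polyhedral surface} is a closed surface obtained by gluing finitely many hyperbolic triangles isometrically along their sides. A \emph{cone point} is a point with total angle less than $2\pi$.
\end{defi}

In the next two statements $P$ is a polyhedral surface, $p\in P$, $0<T<T'$, and the total angle is at most $2\pi$ at every point of $B_{T'}$. Let $C$ be the set of points of $B_{T'}\setminus\{p\}$ that are cone points or are joined to $p$ by more than one segment. The local description of $C$ is classical for convex polyhedra; we include the argument.

\begin{lema}\label{l:local}
Let $q\in B_{T'}$ and $t=d(p,q)>0$. There is only a finite number $m$ of segments from $p$ to $q$. They cut the circle of directions at $q$ into $m$ arcs, of lengths $2\omega_1,\dots,2\omega_m$, with $\sum_i\omega_i\le\pi$.

If $q\notin C$, then $C$ misses a neighborhood of $q$. If $q\in C$, then near $q$ the set $C$ consists of the $m$ geodesic rays that bisect these arcs. The point $x$ of the $i$-th ray at a small distance $s>0$ from $q$ is reached from $p$ by exactly two segments, one from each side, and
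\begin{equation}\label{cos}
\cosh d(p,x)=\cosh t\cosh s-\sinh t\sinh s\cos\omega_i .
\end{equation}
\end{lema}

\begin{proof}
A path through a cone point can be shortened. So the interior of a segment $\sigma$ from $p$ to $q$ lies in the smooth hyperbolic part of $P$, and each side of $\sigma$ can be developed in $\HH$. For small $s$ and any $\alpha\in[0,\pi]$, we can thus lay along either side of $\sigma$, locally isometrically, the hyperbolic triangle with sides $t,s$ and angle $\alpha$ at $q$. Its third side is a geodesic from $p$ to a point near $q$. Its length is given by \eqref{cos} with $\alpha$ in place of $\omega_i$, and is strictly increasing in $\alpha$.

Conversely, a segment from $p$ that is uniformly close to $\sigma$ develops to a straight line, so it is the third side of such a triangle. In particular $\sigma$ is isolated among the segments from $p$ to $q$. By the Arzel\`a--Ascoli theorem there are finitely many of these, and every segment from $p$ to a point $x$ near $q$ is close to one of them.

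Hence the segments from $p$ to $x$ are the third sides for which $\alpha$ is least. This least value is the angle between $[q,x]$ and the nearest of the $m$ segments, which is at most $\pi$. There are two minimizing triangles when $[q,x]$ bisects one of the arcs, and only one otherwise. The two third sides are different unless $\alpha=\pi$. That happens only when $m=1$ and the total angle at $q$ is $2\pi$, that is, when $q\notin C$.
\end{proof}

\begin{prop}\label{p:poly}
On the polyhedral surface $P$ we have
\begin{equation}\label{poly}
4\int_0^T\big(1-\chi(t)\big)\,w_T(t)\,dt+\frac{\area(B_{T'}\setminus B_T)}{\cosh T'-\cosh T}\le2\pi .
\end{equation}
\end{prop}

\begin{proof}
\emph{The graph.} By \eqref{cos}, the function $d(p,\cdot)$ has nonzero derivative along the $i$-th ray for small $s>0$. It increases if $\omega_i\ge\pi/2$ and decreases if $\omega_i<\pi/2$. Call $q\in C$ \emph{regular} if its total angle is $2\pi$, $m=2$ and $\omega_1\ne\omega_2$. Near a regular point $C$ is a geodesic arc on which $d(p,\cdot)$ is strictly monotone. Call the other points of $C$ \emph{vertices}.

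By Lemma~\ref{l:local} the vertices are isolated, and $C\cap\overline B_T$ is compact, since $C$ also misses a neighborhood of $p$. So $C\cap B_T$ consists of a finite set $V$ of vertices and finitely many open geodesic \emph{edges}. Each edge starts at a vertex in $V$, moves strictly away from $p$, and ends in $V$ or on $\partial B_T$. For $v\in V$ put $t_v=d(p,v)$. Let $u_v$ be the number of edges that start at $v$, which is the number of indices with $\omega_i\ge\pi/2$.

\emph{The Euler characteristic.} An interior point of a segment from $p$ is never in $C$. Therefore, for $t\le T$, the open set $B_t\setminus C$ contracts to $p$ along the unique segments, and it is an open disk. The ball $B_t$ is the disjoint union of this disk, the vertices with $t_v<t$, and one open arc for each edge that starts at such a vertex. The compactly supported Euler characteristic is additive, and on a surface it agrees with the usual one. Thus $1-\chi(t)=\sum_{t_v<t}(u_v-1)$, and
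\begin{equation}\label{euler}
\int_0^T\big(1-\chi(t)\big)\,w_T(t)\,dt=\sum_{v\in V}(u_v-1)\,\varphi(t_v,T).
\end{equation}

\emph{The directions at $p$.} Let $e$ be an edge whose ends are at distances $t_0<t_1$ from $p$. Let $\omega\ge\pi/2$ and $\omega'<\pi/2$ be the numbers attached to $e$ at these ends by Lemma~\ref{l:local}. The segments that reach $e$ from one side sweep out a locally isometric image of a hyperbolic triangle $ox_0x_1$. Here $d(o,x_j)=t_j$, and the angles at $x_0,x_1$ are $\omega,\omega'$. Prolonging $[x_0,x_1]$ to the circle of radius $T$ about $o$, we see that the angle at $o$ is
\[
\Psi_{t_0}(\pi-\omega)-\Psi_{t_1}(\omega'),
\]
where the second term is omitted if $t_1=T$.

No segment from $p$ continues past a point of $C$. So the two sides of all the edges use pairwise disjoint arcs of directions at $p$, and none of these directions gives a segment of length $T$. Let $\Theta$ be the measure of the set of directions that do give one. Grouping the terms by vertices, we get
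\begin{equation}\label{angles}
2\sum_{v\in V}A_v+\Theta\le2\pi,\qquad
A_v:=\sum_{\omega_i\ge\pi/2}\Psi_{t_v}(\pi-\omega_i)-\sum_{\omega_i<\pi/2}\Psi_{t_v}(\omega_i).
\end{equation}

\emph{The inequality at a vertex.} We claim that
\begin{equation}\label{vertex}
A_v\ge2(u_v-1)\,\varphi(t_v,T).
\end{equation}
Write $\Psi=\Psi_{t_v}$ and $\varphi=\varphi(t_v,T)=\Psi(\pi/2)$. Since $\sum_i\omega_i\le\pi$, there are three cases.
\begin{itemize}
\item If $u_v=2$, then $m=2$ and $\omega_1=\omega_2=\pi/2$, so $A_v=2\varphi$.
\item If $u_v=1$, say $\omega_1\ge\pi/2$, then $\sum_{i>1}\omega_i\le\pi-\omega_1\le\pi/2$. By Lemma~\ref{l:convex}, $\Psi$ is increasing and superadditive. Hence $\sum_{i>1}\Psi(\omega_i)\le\Psi(\pi-\omega_1)$, that is, $A_v\ge0$.
\item If $u_v=0$, convexity gives $\Psi(\omega_i)\le2\omega_i\varphi/\pi$ for every $i$, so $A_v\ge-2\varphi$.
\end{itemize}
This proves \eqref{vertex}.

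Finally, every point of $B_{T'}\setminus B_T$ lies on a segment from $p$ whose direction is counted in $\Theta$. In polar coordinates this gives $\area(B_{T'}\setminus B_T)\le\Theta\,(\cosh T'-\cosh T)$. Together with \eqref{euler}, \eqref{angles} and \eqref{vertex}, it yields \eqref{poly}.
\end{proof}

The passage to smooth metrics needs two facts. The first is Alexandrov's approximation by polyhedra \cite{Al}.

\begin{lema}\label{l:approx}
Let $(\Sigma,d)$ be a closed Riemannian surface with $K\ge-1$ near a compact set $F$. There are polyhedral metrics $d_j$ on $\Sigma$, with total angle at most $2\pi$ at each point of $F$, such that $(1+\e_j)^{-1}d\le d_j\le(1+\e_j)d$ and $\e_j\to0$.
\end{lema}

\begin{proof}
Take a smooth triangulation, divide each triangle into $j^2$ triangles in the standard way, and replace the edges by segments. For large $j$ this gives a geodesic triangulation with edges of length $O(1/j)$ and angles bounded away from $0$ and $\pi$. Replace each triangle by the hyperbolic triangle with the same sides.

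After magnification by $j$, the two triangles are uniformly $C^1$-close to one Euclidean triangle with angles bounded below. So they can be identified by a $(1+o(1))$-bi-Lipschitz map that preserves arclength on the sides, and these maps fit together. Near $F$ the replacement does not increase any angle, by the local form of Toponogov's theorem.
\end{proof}

For $s<s'$ let $\rho(s,s')$ be the rank of the map $H_1(B_s)\to H_1(B_{s'})$.

\begin{lema}\label{l:lsc}
For all but countably many $t$ we have $\dim H_1(B_t)=\sup_{s<t<s'}\rho(s,s')$. In particular $\chi(t)$ is measurable.
\end{lema}

\begin{proof}
The inequality $\ge$ always holds. For rational $s$ and $z$ in the countable group $H_1(B_s)$, let $\tau(z)\le\infty$ be the infimum of the radii $s'>s$ such that $z$ vanishes in $B_{s'}$. Suppose that $t$ is none of the numbers $\tau(z)$. Any finite subgroup of $H_1(B_t)$ lifts isomorphically to $H_1(B_s)$ for some rational $s<t$. The nonzero elements of the lift have $\tau\ge t$, hence $\tau>t$. So the lift injects into $H_1(B_{s'})$ for some $s'>t$, which proves $\le$. The supremum is a lower semicontinuous function of $t$.
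\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:int}]
Take a compact subsurface with smooth border that contains $\overline B_R$ in its interior, double it, and extend the metric from a neighborhood of $\overline B_R$. This does not change the balls of radius at most $R$, so we may assume that $S$ is closed.

Fix $0<T<T'<T''<R$ and apply Lemma~\ref{l:approx} with $F=\overline B_{T''}$. Let $B^j_t$ be the $d_j$-balls centered at $p$, and $\chi_j(t)$ their Euler characteristics. For large $j$ we have $B^j_{T'}\subset F$, so \eqref{poly} holds for $d_j$.

If $s<t<s'$, then $B_s\subset B^j_t\subset B_{s'}$ for large $j$, and so $\dim H_1(B^j_t)\ge\rho(s,s')$. Also, unless $t=\max d(p,\cdot)$, for large $j$ we have $B^j_t=S$ if and only if $B_t=S$. By Lemma~\ref{l:lsc},
\[
1-\chi(t)\le\liminf_j\big(1-\chi_j(t)\big)\quad\text{for almost every }t .
\]
All these functions are at least $-1$. The areas of the balls converge, because distance circles have zero area. By Fatou's lemma, \eqref{poly} holds for the smooth metric.

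Write the metric in polar coordinates as $dt^2+J(t,\vartheta)^2d\vartheta^2$, and let $A$ be the set of directions of the segments of length $R$ from $p$. Then $\ell(R)\le\int_AJ(R,\vartheta)\,d\vartheta$. For $\vartheta\in A$ the function $J(t,\vartheta)/\sinh t$ is nonincreasing on $(0,R]$, by Sturm comparison. Therefore
\[
\area(B_{T'}\setminus B_T)\ge\int_A\int_T^{T'}J\,dt\,d\vartheta\ge\frac{\ell(R)}{\sinh R}\,(\cosh T'-\cosh T).
\]
It follows that $4\int_0^T(1-\chi)\,w_T\,dt+\ell(R)/\sinh R\le2\pi$ for every $T<R$. Now let $T\to R$. Since $\int_0^Tw_T=\pi/2$ for all $T$, Fatou's lemma applied to $(2-\chi)\,w_T\ge0$ gives \eqref{int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:balls}]
Since $B_R\ne S$, we have $1-\chi(t)=n(t)\ge0$ for $t\le R$. By \eqref{int}, the mean of $n$ on $(r_0,R)$ with respect to the weight $w_R$ is at most the right-hand side of \eqref{bound}. This proves the first assertion.

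If $\overline B_R\neq S$, then $\partial B_R$ separates $S$. A compact set of zero length is totally disconnected and cannot separate a surface, so $\ell(R)>0$. Then \eqref{bound} gives $n(r')<\pi/(2\varphi(r_0,R))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $H\subset\HH$ be a closed half-plane and $o\in\partial H$. In the open half-circle of center $o$ and radius $R$ inside $H$, choose disjoint closed arcs subtending the angles $2\varphi(b_i,R)$. This is possible because these angles add up to less than $\pi$. The line through the ends of the $i$-th arc is at distance $b_i$ from $o$. Let $H_i$ be the closed half-plane that it bounds and that contains $o$. Let $Q_0$ be a compact convex polygon with $\overline B(o,R)$ in its interior, and put
\[
Q=Q_0\cap H\cap H_1\cap\dots\cap H_m .
\]
This is a convex polygon with no vertex in $\overline B(o,R)$.

The double of $Q$ is a sphere, with $K\equiv-1$ away from the vertices, which are cone points. Take $p=o$. Since $Q$ is convex and the folding map onto $Q$ does not increase lengths, the distance from $p$ is $d_{\HH}(o,\cdot)$ on each copy of $Q$. So, for $t\le R$, the ball $B_t$ consists of two copies of the convex set $Q\cap B(o,t)$, glued along $1+\#\{i:b_i<t\}$ disjoint open arcs. This gives the value of $n(t)$. Also $\ell(R)=2\big(\pi-2\sum_i\varphi(b_i,R)\big)\sinh R$.

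It remains to smooth the cone points. Near one of them the metric is $ds^2+a^2\sinh^2s\,d\vartheta^2$ with $0<a<1$. For small $\e>0$ replace $a\sinh s$ by
\[
h(s)=\min\{a\sinh s,\ \sinh(s-\e)\},\qquad s\ge\e .
\]
This function has a single corner, which is concave and tends to $0$ with $\e$. So $h''\le h$ in the sense of distributions. Convolve $h$ with a smooth even function $\eta\ge0$ of very small support such that $\int\eta(s)\cosh s\,ds=1$. This leaves $h$ unchanged away from the corner and preserves $h''\le h$. The resulting metric is smooth, also at the new pole $s=\e$, and has $K=-h''/h\ge-1$. For small $\e$ a neighborhood of $\overline B_R$ is untouched.

To attain $f_k(r_0,R)$, take $m=f_k(r_0,R)$ and $b_i=r_0$. Now prescribe $\ell(R)>0$, and let $m\ge1$ be the integer part of the right-hand side of \eqref{bound}. Then
\[
4m\,\varphi(r_0,R)\le2\pi-\frac{\ell(R)}{\sinh R}<4m\,\varphi(0,R).
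\]
So there is $b\in(0,r_0]$ with $4m\,\varphi(b,R)=2\pi-\ell(R)/\sinh R$, and we take $b_i=b$ for all $i$.
\end{proof}

The following consequence is the main theorem of \cite{He} when $K\equiv-1$. In variable curvature it can also be deduced from that theorem by Yau's Schwarz lemma \cite{Y}, so we claim only the new proof.

\begin{coro}\label{c:he}
Let $S$ be complete with $K\ge-k^2$. If $m$ loops at $p$, of lengths $L_1,\dots,L_m$, freely generate a subgroup of $\pi_1(S,p)$, then $\sum_i\arccos\tanh(kL_i/2)\le\pi/2$.
\end{coro}

\begin{proof}
Pass to the covering associated with the subgroup. It is noncompact, and the lifted loops are independent in its first homology. The $i$-th loop lies in $B_t$ if $t>L_i/2$, so $1-\chi(t)\ge\#\{i:L_i<2t\}$. By \eqref{int}, $\sum_i\varphi(L_i/2,R)\le\pi/2$ for large $R$. Let $R\to\infty$.
\end{proof}

\section{Balls in nonpositive curvature.}

If we take the $b_i$ close to $R$ in Theorem~\ref{t:sharp}, we see that the condition $K\ge-k^2$ puts no bound on $n(R)$ itself. This changes for complete surfaces with $K\le0$. Let
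\[
\theta(r)=2\arcsin\frac1{2\cosh kr}<\frac\pi3 ,
\]
which is the angle of the equilateral triangle of side $2r$ in curvature $-k^2$.

\begin{teo}\label{t:every}
If $S$ is complete and $-k^2\le K\le0$, then for every $p\in S$ and every $r>0$,
\[
n(r)<\frac{\pi}{\theta(r)}<\pi\cosh kr .
\]
For each $r$, every positive multiple of $3$ less than $\pi/\theta(r)$ is the value of $n(r)$ on some closed surface with $-k^2\le K\le0$.
\end{teo}

Thus the first bound is optimal up to an additive error of $2$; we do not determine the exact maximum in the remaining cases. The examples are the surfaces with extremal disks studied by Bavard \cite{Ba}, together with their nonorientable analogues. The next lemma adapts Gromov's short basis argument \cite{Gr}. Call a geodesic loop at $p$ \emph{good} if its length is less than $2r$ and its two halves are the only segments from $p$ to its midpoint.

\begin{lema}\label{l:good}
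The good loops generate $\pi_1(B_r,p)$. They are simple, and two of them that are distinct as unoriented loops meet only at $p$.
\end{lema}

\begin{proof}
Cut a loop in $B_r$ into short pieces and join the division points to $p$ by segments. This shows that $\pi_1(B_r,p)$ is generated by loops of length less than $2r$, and all such loops lie in $B_r$. Suppose that the good loops generate a proper subgroup $G$, and let $\gamma$ be a shortest loop in $B_r$ whose class is not in $G$. It exists by compactness, and it is a geodesic loop of length less than $2r$.

Write $\gamma=\gamma_1\gamma_2^{-1}$, where $\gamma_1,\gamma_2$ run from $p$ to the midpoint $q$. Suppose that some segment $\sigma$ from $p$ to $q$ differs from both. Then each of the loops $\gamma_1\sigma^{-1}$ and $\sigma\gamma_2^{-1}$ either is shorter than $\gamma$, or has the same length and a corner at $q$. Both classes are therefore in $G$, and so is their product $\gamma$. Hence no such $\sigma$ exists and $\gamma$ is good, a contradiction.

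Finally, an interior point of a segment from $p$ is reached by no other segment from $p$. So two distinct halves of good loops can meet only at $p$ or at a common midpoint, and the midpoint determines the loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:every}]
Assume $n(r)\ge1$ and write $\theta=\theta(r)$. Let $\Gamma=\pi_1(S)$ act on the universal cover, which is a Hadamard surface, and let $X$ be the preimage of $p$. Surface groups are residually finite \cite{Hem}. So there is a normal subgroup $\Gamma'$, of finite index $I$, whose nontrivial elements move every point of $X$ by more than $4r$.

Consider $\Gamma'$-invariant families of segments, called \emph{edges}, of length less than $2r$ and with ends in $X$, whose interiors miss $X$ and one another. By Lemma~\ref{l:good} the lifts of the good loops form such a family. Enlarge it to a maximal one. A segment of length less than $2r$ with ends in $X$ is disjoint from its other $\Gamma'$-translates. So, by maximality, the interior of every such segment meets $X$ or an edge. We call the sector between two consecutive edges at a point of $X$ a \emph{corner}.

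\smallskip
\noindent{\bf Claim.} Every corner of angle at most $\theta$ belongs to a triangular face of the graph.
\smallskip

Let the corner lie between $[x,y]$ and $[x,z]$. The hyperbolic hinge with the same sides and angle fits inside an equilateral triangle of side $2r$. So $d(y,z)<2r$ by Toponogov's theorem.

Move a point $z'$ from $x$ to $z$, and stop when the closed triangle $\Delta=xyz'$ first contains a point of $X\setminus\{x,y\}$. All such points lie on $[y,z']$. No edge meets $\inte\Delta$. Indeed, its intersection with $\Delta$ could not end at $x$, nor inside the edges $[x,y]$ and $[x,z]$. Both ends would then lie on $[y,z']$, contrary to the uniqueness of geodesics.

If a point $w\in X$ were interior to $[y,z']$, then $[x,w]$ would contradict maximality, since $d(x,w)<2r$ by the convexity of balls. Hence $z'=z$, and no point of $X$ is interior to $[y,z]$. No edge crosses $[y,z]$, since it would enter $\inte\Delta$. So $[y,z]$ is an edge by maximality, and the Claim is proved.

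\smallskip
A hyperbolic triangle with sides $a,b,c$ and semiperimeter $s$ has area $\mathcal A$ given by L'Huilier's formula
\[
\tan^2\frac{\mathcal A}4=\tanh\frac s2\tanh\frac{s-a}2\tanh\frac{s-b}2\tanh\frac{s-c}2\le\tanh\frac s2\,\tanh^3\frac s6 ,
\]
where the inequality comes from the concavity of $\log\tanh$. If $a,b,c<2r$, the area is therefore less than that of the equilateral triangle of side $2r$, and the angle sum exceeds $3\theta$. By Toponogov's theorem, the angle sum of each triangular face also exceeds $3\theta$.

Modulo $\Gamma'$ there are at least $2n(r)I$ corners, and their angles add up to $2\pi I$. Those that belong to triangular faces come in triples with sum greater than $3\theta$. By the Claim, each of the others exceeds $\theta$. Hence $2\pi I>2n(r)I\theta$, which is the desired bound.

For the examples, let $m=3j<\pi/\theta(r)$. A closed surface with Euler characteristic $1-j$ has a triangulation with one vertex $p$, $m$ edges and $2j$ triangles. Make every triangle equilateral with angles $\pi/m$, Euclidean if $j=1$ and hyperbolic otherwise. The metric is smooth. In the hyperbolic case the sides are shorter than $2r$, because $\theta(r)<\pi/m$; in the Euclidean case we choose them so. A ball about $p$ of radius slightly larger than half a side is the complement of one disk in each triangle. So its fundamental group is free of rank $m$. Magnify the metric until this radius becomes $r$; the curvature stays in $[-1,0]$.
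\end{proof}

\section{Definitions and previous results on Gromov spaces and Riemann surfaces.}

A metric space is \emph{$\delta$-hyperbolic} if any four of its points satisfy
\begin{equation}\label{four}
d(x_1,x_3)+d(x_2,x_4)\le\max\{d(x_1,x_2)+d(x_3,x_4),\ d(x_1,x_4)+d(x_2,x_3)\}+2\delta .
\end{equation}
It is \emph{hyperbolic} if this holds for some $\delta$. A Riemann surface is \emph{non-exceptional} if it is covered by the disk, and we then give it its Poincar\'e metric. Bordered subsurfaces are closed subsets with piecewise smooth border, and they carry the induced inner metric. The next definition is the one used in \cite{GPRT}.

\begin{defi}
Let $S$ be non-exceptional. A union $E=\bigcup_nE_n$ of nonempty compact sets is \emph{$(r,s,N)$-uniformly separated} if there are compact connected bordered surfaces $V_n$ of genus zero, $E_n\subset V_n\subset S$, with the following properties.
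\begin{enumerate}
\item $V_n^*:=V_n\setminus E_n$ is connected.
\item $\partial V_n$ consists of at most $N$ curves, of total length at most $s$.
\item $d_S(\partial V_n,E_n)\ge r$, and $d_S(V_n,V_m)\ge r$ for $m\ne n$.
\end{enumerate}
We give $S^*=S\setminus E$ its own Poincar\'e metric, and $V_n^*$ the inner metric induced by $S^*$. The number $D_{S^*}$ is the supremum, over all $n$, of the distances in $V_n^*$ between two components of $\partial V_n$ that lie in the same component of $S\setminus\inte V_n$. The supremum of the empty set is $0$.
\end{defi}

By \cite[Lemma 4.18]{GPRT} we have $L_{S^*}(\partial V_n)\le s\coth(r/2)$. We need three more known results; the last two are special cases of the theorems cited.

\begin{teo}[{\cite[Theorem 5.4]{PRT}, \cite[Theorem 4.16]{GPRT}}]\label{t:A}
If $E$ is $(r,s,N)$-uniformly separated, then $S^*$ is hyperbolic if and only if $S$ is $\delta$-hyperbolic for some $\delta$, $D_{S^*}<\infty$, and all the $V_n^*$ are $\kappa$-hyperbolic for some $\kappa$. In that case $S^*$ has a hyperbolicity constant depending only on $r,s,N,\kappa,D_{S^*}$ and $\delta$.
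\end{teo}

\begin{teo}[{\cite[Theorem 5.5]{GPRT}}]\label{t:B}
Let $Y$ be a bordered subsurface of a non-exceptional Riemann surface, with genus zero and exactly one end. Suppose that $\partial Y$ is nonempty and consists of at most $a$ closed curves, of total length at most $l$. Then $Y$ has a hyperbolicity constant depending only on $a$ and $l$.
\end{teo}

\begin{teo}[{\cite[Theorem 3.7]{GPRT}}]\label{t:C}
Cut a surface along finitely many disjoint separating simple closed curves, of total length at most $l$. If all the pieces are $c$-hyperbolic, then the surface has a hyperbolicity constant depending only on $c$ and $l$.
\end{teo}

\section{Main result on hyperbolicity.}

Given two different components $A,A'$ of the same set $E_n$, let $\lambda(A,A')$ be the infimum of the $S^*$-lengths of the simple closed curves in $\inte V_n\setminus E_n$ that separate $A$ from $A'$ in $V_n$. Let $\Lambda_{S^*}$ be the supremum of $\lambda(A,A')$ over all $n$ and all such pairs.

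\begin{teo}\label{t:main}
Let $S$ be a non-exceptional Riemann surface and let $E=\bigcup_nE_n$ be $(r,s,N)$-uniformly separated in $S$. Assume that each $E_n$ has at most $M$ components. Then $S^*=S\setminus E$ is hyperbolic if and only if $S$ is hyperbolic and both $D_{S^*}$ and $\Lambda_{S^*}$ are finite.

In that case $S^*$ has a hyperbolicity constant depending only on $r,s,N,M,D_{S^*},\Lambda_{S^*}$ and the hyperbolicity constant of $S$.
\end{teo}

\begin{obs}
For $M=1$ we have $\Lambda_{S^*}=0$, and the criterion is that of \cite[Theorem 6.1]{GPRT}. We also have $\Lambda_{S^*}=0$ whenever each $E_n$ is a continuum together with at most $M-1$ points, however close these are to the continuum and to one another. The necessity of the conditions does not use the bound $M$. We have no comparable sufficient condition without it.
\end{obs}

\begin{proof}
By Theorem~\ref{t:A} it is enough to show that the surfaces $V_n^*$ are uniformly hyperbolic if and only if $\Lambda:=\Lambda_{S^*}$ is finite, with control of the constants.

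Fix $n$ and embed $V_n$ topologically in a sphere. Since $V_n^*$ is connected, it is homeomorphic to $V_n$ minus one interior point for each component of $E_n$. We identify these components with the ends of $V_n^*$. Given two of them, $A$ and $A'$, choose a point in each. Call a cycle in $V_n^*$ \emph{odd} if it is nonzero in the first homology group, isomorphic to $\mathbb Z_2$, of the sphere minus these two points. A simple closed curve is odd exactly when it separates $A$ from $A'$. An odd closed curve in general position contains an odd simple closed curve. So $\lambda=\lambda(A,A')$ is the infimum of the lengths of all odd closed curves.

Suppose first that $V_n^*$ is $\kappa$-hyperbolic. Take an odd closed curve of length $L\le\lambda+\e$, and points $x_1,\dots,x_4$ that divide it, in this order, into four arcs of equal length. Any path from $x_1$ to $x_3$ forms an odd curve with one of the two halves. Hence $d(x_1,x_3)\ge\lambda-L/2\ge L/2-\e$, and the same holds for $d(x_2,x_4)$. Now \eqref{four} gives $L-2\e\le L/2+2\kappa$. Letting $\e\to0$ we get $\lambda\le4\kappa$. So uniform hyperbolicity implies $\Lambda<\infty$.

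Suppose now that $\Lambda<\infty$. We cut $V_n^*$ repeatedly. Let $Y$ be a piece with border of length at most $L$ and with two different ends $A,A'$. Take a simple closed curve $\eta\subset V_n^*$ that separates them, is transversal to $\partial Y$, and has length at most $\Lambda+1$. Let $U$ be the component of $\inte Y\setminus\eta$ that contains the end $A$; it does not contain $A'$.

The frontier of $U$ lies in $\eta\cup\partial Y$, and $U$ lies on only one side of each of its arcs. Push this frontier slightly into $U$. We obtain disjoint simple closed curves in $\inte Y$, of total length at most $L+\Lambda+2$, whose sum is odd. One of them separates $A$ from $A'$, and we cut $Y$ along it. Each of the two new pieces has at least one end, and has border of length at most $2L+\Lambda+2$.

After at most $M-1$ cuts, every piece has exactly one end. Its border consists of at most $N+M-1$ curves, of total length at most
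\[
l=2^{M}\big(s\coth(r/2)+\Lambda+2\big).
\]
By Theorem~\ref{t:B} the pieces have a hyperbolicity constant depending only on $N+M$ and $l$. The cutting curves have total length at most $Ml$. So Theorem~\ref{t:C} gives a hyperbolicity constant for $V_n^*$ that depends only on $r,s,N,M$ and $\Lambda$.
\end{proof}

\end{document}
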